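\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{xmp}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\Os}{O^{*}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\eps}{\varepsilon}

\title{Decomposing rational functions in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a Monte Carlo algorithm that writes a rational function $f$ of degree $n$ over $\F_q$ as a composition of indecomposable functions in time $n^{5/3+\eps}(\log q)^{O(1)}$, when the characteristic exceeds $n^2$. Earlier polynomial time algorithms factor the numerator of $f(x)-f(y)$, which has about $n^2$ coefficients. Over $\Q$, for coefficients of $\tau$ bits, we decide decomposability and find a right factor in time $(n^{5/3}+n\tau)^{1+\eps}$. This is almost linear as soon as $\tau\ge n^{2/3}$. The method extends the use of approximate roots from polynomials to rational functions, and obtains a right factor as an eigenspace of a composition operator.
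\end{abstract}

\section{Introduction}

\paragraph{Context and main result.}
Let $K$ be a perfect field and let $f=N/D\in K(x)$ be a rational function in lowest terms, of degree $n=\max(\deg N,\deg D)\ge2$. It is \emph{decomposable} if $f=g\circ h$ for some $g,h\in K(x)$ of degree at least $2$. Our standing assumption is
\[
\operatorname{char}K=0\qquad\text{or}\qquad\operatorname{char}K>n^2 .
\]
When $f$ is a polynomial, $h$ is an approximate root of $f$ up to normalisation, and can be computed in quasi-linear time \cite{KoLa89,Ga90}. This depends on the total ramification of $f$ at infinity. For rational functions, the first polynomial time algorithm was given by Zippel in 1991 \cite{Zi91}. This algorithm, and every later one of polynomial complexity that we know of, factors the polynomial
\[
\Delta_f(x,y)=N(x)D(y)-D(x)N(y).
\]
Writing down $\Delta_f$ already takes quadratic time, and to our knowledge it was open whether rational functions can be decomposed in subquadratic time. We show that they can.

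\begin{thm}\label{thm:finite}
For every $\eps>0$ there is a randomised algorithm which, given $f\in\F_q(x)$ of degree $n$ in characteristic greater than $n^2$, returns $f_1,\dots,f_k\in\F_q(x)$ with $f=f_1\circ\dots\circ f_k$ in $O(n^{5/3+\eps}(\log q)^{2+\eps})$ bit operations. With probability at least $1-1/n$, all the $f_i$ are indecomposable over $\F_q$.
\end{thm}

The bound holds for every input and includes all univariate factorisations.

\paragraph{Rational coefficients.}
Over $\Q$ we need no factorisation in $\Z[x]$, and the cost is almost linear in the input size $n\tau$ once $\tau\ge n^{2/3}$.

\begin{thm}\label{thm:Q}
For every $\eps>0$ there is a randomised algorithm which, given coprime $N,D\in\Z[x]$ with coefficients of at most $\tau$ bits, decides whether $f=N/D$ is decomposable over $\Q$ and, if so, returns $h$ such that $f=g\circ h$ for some $g$, with $1<\deg h<n$. It uses $O((n^{5/3}+n\tau)^{1+\eps})$ bit operations and is correct with probability at least $2/3$.
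\end{thm}

The function $g$ is not returned, because it may have about $n^2$ bits even for $\tau=1$. An example is $f=x^{n/2}+x^{-n/2}$ with $h=x+1/x$.

\paragraph{Algebraically closed fields.}
The core of the method is elementary and gives a bound that is sensitive to the degree of $h$. We write $\Ot$ to hide factors polylogarithmic in $n$.

\begin{thm}\label{thm:closed}
Let $K$ be algebraically closed and let $s$ divide $n$, with $1<s<n$. With $\Ot(ns)$ operations in $K$ and two computations of the roots of a polynomial of degree at most $2n$, a randomised algorithm returns a list which, with probability at least $1-1/n$, consists of right factors of $f$ of degree $s$ and contains all the indecomposable ones.
\end{thm}

\paragraph{Main ideas.}
Let $f=g\circ h$ with $\deg g=r$ and $h=P/Q$ of degree $s$. Then $D/Q^r$ is a function of $h$. Hence, along any branch of the curve $h(x)=h(y)$, the unknown ratio $Q(y)/Q(x)$ is an $r$-th root of the known ratio $D(y)/D(x)$. This makes the conditions on $P$ and $Q$ linear. They span an eigenspace of an operator of size $s+1$ that can be applied in quasi-linear time. Trying $O(r)$ branches costs $\Ot(ns)$, which is enough when $s\le n^{2/3}$.

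For larger $s$ we use the Frobenius map. A Frobenius orbit of prime length $j>r$ in a fibre of $f$ must lie in a single fibre of $h$. An approximate $r$-th root of $D$ at such an orbit confines $P$ and $Q$ to a space of dimension about $s/j$. Finding the orbit costs about $nj^2$, and we take $j\approx n^{1/3}$. The branches and orbits we need exist unless $h$ belongs to a few special families, which we treat directly. This last statement rests on the classification of Neftin and Zieve \cite{NZ24}, and so on the classification of finite simple groups. Theorem~\ref{thm:closed} does not.

\paragraph{Related results.}
Approximate roots are due to Abhyankar and Moh \cite{AM73}. Their use in decomposition algorithms for polynomials goes back to Kozen and Landau \cite{KoLa89} and von zur Gathen \cite{Ga90}. For rational functions, the algorithms of Giesbrecht \cite{Gi88}, of Alonso, Gutierrez and Recio \cite{AGR95}, and of Ayad and Fleischmann \cite{AF08} take exponential time in the worst case.

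The best previous bound we know of is that of Allem, Capaverde, van Hoeij and Szutkoski \cite{ACHS17}. Given the $\rho\le n$ irreducible factors of $\Delta_f$, they describe the principal subfields of $K(x)/K(f)$ with $\Ot(\rho n^2)$ field operations, under an assumption supported by experiments. Their method works in any characteristic and leads to all decompositions, while ours finds one. Factoring $\Delta_f$ costs about $n^\omega$ operations in large characteristic \cite{BLSSW04}, where $\omega$ is the exponent of matrix multiplication; see \cite{Li26} for the recent bound $\omega\le9/4$. Even an optimal bivariate factorisation would leave this approach quadratic.

The relation between $\Delta_f$, monodromy and composition is reviewed by Piene and Shapiro \cite{PS26}. The special families mentioned above have Galois closure of genus at most one. Their structure is studied in \cite{GMS03,Fan26}.

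\paragraph{Organisation.}
Section~\ref{sec:blocks} fixes notation and treats two easy kinds of right factors. Section~\ref{sec:eigen} describes right factors as eigenspaces. Section~\ref{sec:types} sorts indecomposable functions of large degree into three types, and Sections~\ref{sec:alt} and~\ref{sec:ell} deal with the two types that remain. Theorems~\ref{thm:finite} and~\ref{thm:closed} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:Q} in Section~\ref{sec:Q}. Section~\ref{sec:comments} lists what is left open.

\section{Blocks and approximate roots}\label{sec:blocks}

\paragraph{Classical definitions.}
A \emph{right factor} of $f$ is a function $h=P/Q$, in lowest terms, with $f\in K(h)$. We always write $s=\deg h$ and $r=n/s$, and we assume $1<s<n$. Up to a M\"obius transformation on the left, $h$ is determined by its \emph{pencil} $\Lambda_h=\langle P,Q\rangle\subset K[x]_{\le s}$. There are unique coprime binary forms $g_1,g_2$ of degree $r$ such that
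\begin{equation}\label{eq:forms}
N=g_1(P,Q),\qquad D=g_2(P,Q)=Q^r\,g_2(h,1).
\end{equation}
A function $h$ is a right factor of $f$ if and only if $\Delta_h$ divides $\Delta_f$ \cite{AGR95}.

A point $a\in\Kb$ is \emph{regular} if $f(a)$ differs from $\infty$, from $f(\infty)$ and from the critical values of $f$. At most $2n^2$ points are not regular. For regular $a$, the polynomial $F_a=N-f(a)D$ has $n$ distinct roots. Each root $b$ extends to a unique series $y_b\in K(a,b)[[z]]$ with
\[
y_b(0)=b,\qquad f(y_b)=f(a+z).
\]
The \emph{block} of $a$ for $h$ is the set $B(a)$ of the $s$ roots $b$ with $h(b)=h(a)$. For these roots we have $h(y_b)=h(a+z)$. The \emph{block polynomial} $H_a=\prod_{b\in B(a)}(x-b)$ is proportional to $\Delta_h(x,a)$.

We use the usual Galois dictionary. Right factors over $\Kb$ correspond to block systems of the geometric monodromy group of $f$ acting on the roots of $F_a$. We write $\Gamma$ for the geometric monodromy group of $h$, acting on a set $\Omega$ of size $s$. The components of the curve $\Delta_h=0$ over $\Kb$ correspond to the orbits of $\Gamma$ on $\Omega^2$.

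\paragraph{Complexity model.}
We use fast polynomial arithmetic as in \cite{GG13}. In particular, $N$ and $D$ can be reduced modulo a family of polynomials of total degree $\Ot(n)$ with $\Ot(n)$ operations. Composition and reversion of series modulo $z^k$ cost $\Ot(k)$ \cite{KiLi24,BK78}. Dense linear algebra in size $k$, including characteristic polynomials, costs $O(k^{5/2})$ \cite{CW90,KG85}.

When $K$ is an extension of $\F_q$ of bounded degree, $\Os(X)$ means $O(Xn^{\eps}(\log q)^{2+\eps})$ bit operations. By Kedlaya and Umans \cite{KU11}, modular composition over any finite field takes almost linear time, the minimal polynomial of an element of an extension of $K$ of degree $d\le n$ costs $\Os(d)$, and factorisation over $K$ in degree $O(n)$ costs $\Os(n^{3/2})$.

Random elements are drawn from a subset of $K$ of size at least $n^{10}$. Our subroutines return lists of \emph{candidate} pencils, which are checked afterwards. On an input that does not meet its hypotheses, a subroutine is stopped when it exceeds its time bound or when a step is undefined.

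\paragraph{Recovering and checking a right factor.}

\begin{lem}\label{lem:block}
Let $a\in K$ be regular and let $h$ be a right factor over $\Kb$. Put $V=D\,(F_a/H_a)^{-1}\bmod H_a$. Then $\Lambda_h=\langle V,H_a\rangle$. In particular, if $H_a\in K[x]$, then $\Lambda_h$ is defined over $K$ and is obtained from $H_a$ and $N,D\bmod H_a^2$ in $\Ot(s)$ operations.
\end{lem}

\begin{proof}
As $f(a)\ne f(\infty)$, we may assume $h(a)=\infty$ and $h(\infty)=0$. The function $1/(g-f(a))$ has a simple pole at $\infty$. So $D/F_a=ch+u$, where $c\neq0$ and $u$ has no pole in $B(a)$. Thus $ch$ is the sum of the polar parts of $D/F_a$ at the points of $B(a)$, and this sum is $V/H_a$.
\end{proof}

\begin{lem}\label{lem:check}
\emph{(i)} From a list of $\Ot(r)$ pencils in $K[x]_{\le s}$, one can discard those that are not pencils of right factors of degree $s$, in $\Ot(n)$ operations and with error probability $\Ot(n^{-7})$.

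\emph{(ii)} Given $h$ and a regular point, one can compute $g$ with $f=g\circ h$, or show that none exists, in $\Ot(n)$ operations.
\end{lem}

\begin{proof}
(i) Keep the pencils that define a function $h$ of degree $s$. Draw a random $a$ and test, for all of them at once, whether $\Delta_h(x,a)$ divides $F_a$. If $h$ is not a right factor, the pseudo-remainder of $\Delta_f$ by $\Delta_h$ with respect to $x$ is nonzero and has degree $O(n^2)$ in $y$. So $h$ passes the test for only $O(n^2)$ values of $a$.

(ii) Let $a$ be regular and suppose, say, that $Q(a)\neq0$. If $h'(a)=0$, reject $h$. Otherwise, composing $N/Q^r$ and $D/Q^r$ with the local inverse of $h$ to order $r+1$ gives the only possible $g_1,g_2$. Check \eqref{eq:forms} by divide and conquer.
\end{proof}

\paragraph{Two easy cases.}
The first is the classical case of approximate roots.

\begin{prop}\label{prop:ram}
With $\Ot(n)$ operations and one computation of the roots in $K$ of a polynomial of degree at most $2n$, one can list $O(r)$ pencils that include $\Lambda_h$ for every right factor $h$ of degree $s$ with a point of ramification index $s$ in $\PP^1(K)$.
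\end{prop}

\begin{proof}
Such a point $x_0$ is either $\infty$, which we move to $0$, or one of the at most $4r$ roots of multiplicity at least $s-1$ of $N'D-ND'$. Exchanging $N$ and $D$ if necessary, assume $D(x_0)\neq0$. We may take $P=(x-x_0)^s$ and $Q(x_0)=1$. Then \eqref{eq:forms} gives $D\equiv D(x_0)Q^r\bmod P$. So $\Lambda_h$ is spanned by $P$ and the truncation of $(D/D(x_0))^{1/r}$ modulo $P$.
\end{proof}

\begin{prop}\label{prop:small}
Let $s$ be bounded by a constant. Let $a\in K$ be regular and let $G\in K[x]$ divide $F_a$, with $\deg G<s$. Suppose that $B(a)$ is the smallest block of $f$ over $\Kb$ containing $a$ and the roots of $G$. Then $\Lambda_h$ can be computed from $N,D\bmod((x-a)G)^{2s^2+1}$ in $O(1)$ operations.

The hypothesis on $B(a)$ holds if $h$ is indecomposable over $K$ and $G$ is an irreducible factor of $H_a/(x-a)$.
\end{prop}

\begin{proof}
Let $b$ range over $a$ and the roots of $G$. Let $\Psi\in K[x,y]$ define the union of the components of $\Delta_h=0$ through the points $(a,b)$. By B\'ezout's theorem, $\Psi$ is the gcd of the polynomials of bidegree at most $(s,s)$ that vanish at every $(a+z,y_b)$ modulo $z^{2s^2+1}$. These are found by linear algebra of bounded size.

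The curve $\Psi=0$ defines a reflexive $\Gamma$-invariant relation on $\Omega$. Since $\Gamma$ is finite and transitive, the transitive closure of this relation is an equivalence relation. By hypothesis it is all of $\Omega^2$. Composing the correspondence $\Psi=0$ with itself $s$ times, by bihomogeneous resultants and square-free parts, therefore gives $\Delta_h$. The coefficients of $\Delta_h$ as a polynomial in $y$ span $\Lambda_h$.

For the last claim, the smallest block containing $a$ and the roots of $G$ is Galois stable. By Lemma~\ref{lem:block} it comes from a function $h_1\in K(x)$ of degree greater than $1$ with $h\in K(h_1)$. Hence $K(h_1)=K(h)$.
\end{proof}

\section{Right factors as eigenspaces}\label{sec:eigen}

\subsection{Main result}

Fix a factorisation $n=rs$, a regular point $a$ and a root $b$ of $F_a$. Let $\mu$ be the series with
\[
\mu(0)=1,\qquad \mu^r=\frac{D(y_b)}{D(b)}\cdot\frac{D(a)}{D(a+z)} .
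\]
Define an endomorphism $T=T_{a,b}$ of $\Kb[x]_{\le s}$ by
\[
(TV)(a+z)\equiv V(y_b)/\mu \pmod{z^{s+1}} .
\]
It depends only on $f$, $s$, $a$ and $b$.

\begin{dfn}
A component $C$ of $\Delta_h=0$ is \emph{generating} if every $u\in\Kb(x)$ with $u(x)=u(y)$ on $C$ belongs to $\Kb(h)$. Equivalently, the corresponding orbit on $\Omega^2$ is a connected graph. The function $h$ is \emph{acyclic} if $\Kb(x)$ contains no nontrivial cyclic extension of $\Kb(h)$.
\end{dfn}

\begin{thm}\label{thm:eigen}
Let $h$ be an acyclic right factor of degree $s$. There is a set $\mathcal E\subset\Kb$ of $O(n^4)$ points, containing all non-regular points, with the following property. If $a\notin\mathcal E$ and $(a,b)$ lies on a generating component of $\Delta_h=0$, then exactly one root of $X^r-D(b)/D(a)$ is an eigenvalue of $T_{a,b}$, and its eigenspace is $\Lambda_h\otimes\Kb$.
\end{thm}

\begin{xmp}
Take $N=(x^3-x)(x^3+2)$, $D=x^6-2x^4+2x^2+4x+4$, $s=3$ and $(a,b)=(0,1)$. Modulo $z^4$ we find
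\[
y_b=1-\tfrac34z-\tfrac9{32}z^2+\tfrac{15}{128}z^3,\qquad
\mu=1-\tfrac34z+\tfrac9{32}z^2-\tfrac{13}{128}z^3 .
\]
The characteristic polynomial of $T$ is $(X-\frac32)^2(X^2+\frac{99}{64}X+\frac{81}{1024})$. Its gcd with $X^2-D(1)/D(0)=X^2-\frac94$ is $X-\frac32$. The eigenspace is $\langle x^3-x,\,x+2\rangle$, and indeed $f=(h^2+h)/(h^2+1)$ for $h=(x^3-x)/(x+2)$.
\end{xmp}

\subsection{Precision bound and proof of Theorem~\ref{thm:eigen}}

\begin{lem}\label{lem:prec}
Let $h=P/Q$ be a right factor. There is a set $\mathcal E$ of $O(n^4)$ points, containing the non-regular points and the roots of $Q$, such that for $a\notin\mathcal E$, $b\in B(a)$, $\zeta^r=1$ and $u\in Q^{-1}\Kb[x]_{\le s}$,
\[
u(y_b)\equiv\zeta u(a+z)\pmod{z^{s+1}}\quad\Longrightarrow\quad u(y_b)=\zeta u(a+z).
\]
\end{lem}

\begin{proof}
Fix $\zeta$ and let $C$ be the normalisation of a component of $\Delta_h=0$. If the component has bidegree $(v,v)$, then $C$ has genus $\gamma\le(v-1)^2$. The functions $u(y)-\zeta u(x)$ on $C$ form a space of dimension $k\le s+1$. Their poles are bounded by the polar divisor of $h(x)=h(y)$, whose degree is $sv\le s^2$.

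A linear system is classical when the characteristic is zero or exceeds its degree \cite[\S1]{SV86}. That is, the Wronskian of a basis is not zero. So, away from the poles and from at most $k(k-1)(\gamma-1)+ksv=O(s^2v^2)$ further points of $C$, no nonzero function of the space vanishes to order $k$ or more. Put the $x$-coordinates of these further points in $\mathcal E$. The numbers $v$ add up to $s$ and there are $r$ values of $\zeta$, which gives $O(rs^4)$ points. Finally, $z$ is a local parameter at $(a,b)$ when $a$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Take $\mathcal E$ from Lemma~\ref{lem:prec}. As $h(y_b)=h(a+z)$, equation \eqref{eq:forms} gives
\[
\frac{D(y_b)}{D(a+z)}=\Big(\frac{Q(y_b)}{Q(a+z)}\Big)^r .
\]
Hence $c=Q(b)/Q(a)$ satisfies $c^r=D(b)/D(a)$, and $Q(y_b)/Q(a+z)=c\mu$. Let $\zeta^r=1$ and $u=V/Q$. The equation $TV=\zeta cV$ now reads $u(y_b)\equiv\zeta u(a+z)\bmod z^{s+1}$. By Lemma~\ref{lem:prec}, it holds if and only if $u(y)=\zeta u(x)$ on the component through $(a,b)$.

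For $\zeta=1$ this means $u\in\Kb(h)$. The poles of $u$ are bounded by those of $h$, so it means $u\in\langle1,h\rangle$, that is, $V\in\langle P,Q\rangle$. For $\zeta\ne1$, a nonzero solution has $u^r\in\Kb(h)$ and $u\notin\Kb(h)$. Then $\Kb(h,u)$ is a nontrivial cyclic extension of $\Kb(h)$, which is excluded.
\end{proof}

\subsection{Computing the eigenspace}

\begin{prop}\label{prop:eigen}
In the situation of Theorem~\ref{thm:eigen}, suppose that $a,b\in K$ and that the expansions of $N$ and $D$ at $a$ and $b$ are known to order $s+1$.
\begin{enumerate}
\item[(i)] One can compute $\Lambda_h$ in $\Ot(s^2)$ operations.
\item[(ii)] Given $k\le s+1$ polynomials of $K[x]_{\le s}$ whose span $U$ contains $\Lambda_h$, one can compute $\Lambda_h$ in $\Ot(ks+k^{5/2})$ operations.
\end{enumerate}
Both algorithms fail with probability $O(n^{-7})$.
\end{prop}

\begin{proof}
Computing $y_b$ and $\mu$ to order $s+1$, and applying $T$ to a polynomial, each cost $\Ot(s)$.

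(i) With $O(s)$ applications of $T$ and $\Ot(s^2)$ further operations, one finds the minimal polynomial of $T$ \cite{Wi86}. Its gcd with $X^r-D(b)/D(a)$ is $X-c$. At the same cost one draws two random vectors of $\ker(T-c)$ \cite{KS91}.

(ii) A random $k\times(s+1)$ Hankel matrix $M=(t_{i+l})$ is injective on a fixed subspace of dimension $d\le k$, except with probability at most $k/n^{10}$ (compare \cite{KS91}). Indeed, take a basis of the subspace whose last nonzero coordinates have indices $l_1<\dots<l_d$, and consider the leading minor of order $d$ of its image. The variable $t_{d+l_d}$ occurs only in the last diagonal entry, so by induction the minor is a nonzero polynomial.

Using one such matrix we extract a basis of $U$, so we may assume that we have an isomorphism $\iota:K^k\to U$. Draw a new $M$. With high probability it is injective on $U$ and on the $r$ spaces $(T-\zeta c)U$. We form the matrix $T_U=(M\iota)^{-1}MT\iota$ in $\Ot(ks+k^{5/2})$ operations. It satisfies $\ker(T_U-\zeta c)=\iota^{-1}\ker(T-\zeta c)$ for all $\zeta$. We conclude as in (i), by dense linear algebra.
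\end{proof}

\section{Indecomposable functions of large degree}\label{sec:types}

\subsection{Main result}

Write $[\nu]=\{1,\dots,\nu\}$. The following notions depend only on $h$ over $\Kb$.

\begin{dfn}
A function $h$ of degree $s$ is
\begin{itemize}
\item of \emph{ramified type} if it has a point of ramification index $s$;
\item of \emph{elliptic type} if its Galois closure has genus one, and the translations in $\Gamma$ form a group $\Sigma$ that is regular on $\Omega$ and isomorphic to $\Z/\ell$ or $(\Z/\ell)^2$, for a prime $\ell>85$;
\item of \emph{alternating type} if $A_\nu^k\le\Gamma\le S_\nu\wr S_k$ with $\nu\ge10$, where either $k=1$ and $\Omega$ is $[\nu]$ or $\binom{[\nu]}2$, or $k=2$ and $\Omega=[\nu]^2$.
\end{itemize}
\end{dfn}

\begin{thm}\label{thm:types}
There is an absolute constant $s_0$ such that, in characteristic zero or greater than $s$, every $h\in K(x)$ of degree $s\ge s_0$ that is indecomposable over $K$ is of one of these three types.
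\end{thm}

The difficulty is that $h$ may decompose over $\Kb$. We use two known results on complex covers.

\begin{description}
\item[(NZ)] \cite[Theorem 1.1]{NZ24}. An indecomposable cover $X\to\PP^1$, with $X$ of genus at most $2$ and with sufficiently large degree $d$, has one of the following monodromy groups: (1) $A_d$ or $S_d$; (2) $A_\nu$ or $S_\nu$ acting on $\binom{[\nu]}2$; (3) a group between $A_\nu^2$ and $S_\nu\wr S_2$ acting on $[\nu]^2$; (4) a subgroup of $(\Z/\ell)^i\rtimes\Z/k$, with $d=\ell^i$, $\ell$ prime, $i\le2$ and $k\le6$.
\item[(P)] \cite[Theorem 1.2]{Pa18}. If $u,v\in\C(x)$ satisfy $\deg v\ge84\deg u$ and the curve $u(x)=v(y)$ is irreducible of genus zero, then the Galois closure of $u$ has genus at most one.
\end{description}

\subsection{Proof of Theorem~\ref{thm:types}}

The order of $\Gamma$ is invertible in $K$. So $\Gamma$ is generated by inertia generators $\sigma_1,\dots,\sigma_\beta$ with product $1$, one for each branch point, and these also define a complex cover \cite[XIII]{SGA1}. Every finite $\Gamma$-set $Z$ defines a cover $X_Z\to\PP^1$. Its Euler characteristic, over $\Kb$ and over $\C$ alike, is
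\begin{equation}\label{eq:RH}
\chi(Z)=(2-\beta)|Z|+\sum_i\#\{\text{orbits of $\sigma_i$ on $Z$}\}.
\end{equation}
We may therefore apply (NZ) and (P). Every quotient of the $\Gamma$-set $\Omega$ has genus zero.

\begin{lem}\label{lem:prod}
Suppose that $Y_1\times\dots\times Y_\kappa$ is a quotient of $\Omega$, with $|Y_i|=d\ge2$ for all $i$. Then $\kappa$ is bounded in terms of $d$. If $\kappa\ge3$ and $d\ge84$, then the Galois closure of $X_{Y_1}\to\PP^1$ has genus at most one.
\end{lem}

\begin{proof}
Let $Y$ be the product of the first $\lfloor\kappa/3\rfloor$ factors. The product of the others has at least $|Y|^2$ elements. If $|Y|\ge84$, then by (P) the Galois closure of $X_Y\to\PP^1$ has genus at most one. This gives the second claim. The Galois group then has order at most $60$, or has an abelian subgroup of index at most $6$ on two generators. Its exponent divides $d!$, so $|Y|$ is bounded in terms of $d$.
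\end{proof}

The arithmetic monodromy group $A$ of $h$ is primitive on $\Omega$ and contains $\Gamma$ as a normal subgroup. Let $\Sigma\le\Gamma$ be a minimal normal subgroup of $A$. It is transitive. We assume throughout that $s$ is large.

\paragraph{The abelian case.}
Here $\Sigma$ is a regular elementary abelian $\ell$-group. By Clifford's theorem it is a direct sum of irreducible modules of the same size $d$ for a point stabiliser of $\Gamma$. So $\Omega$ is a product of primitive $\Gamma$-sets of size $d$. By Lemma~\ref{lem:prod}, $d$ is large. By (NZ), $d\le\ell^2$, and we may assume $\ell>85$.

We now count fixed points, as in \cite{GT90}. A nontrivial element of $\Gamma$ fixes at most $s/\ell$ points. If $\sigma_i$ has order $o_i$, it therefore has at most $s/o_i+(1-1/o_i)s/\ell$ orbits. From $\chi(\Omega)=2$ we get
\[
\sum_i\Big(1-\frac1{o_i}\Big)<\frac{2\ell}{\ell-1}<2+\frac1{42}.
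\]
A sum of this form that exceeds $2$ is at least $2+1/42$. So it is at most $2$, and the Galois closure of $h$ has genus at most one.

In genus zero, $\Sigma$ is cyclic and fixes a point of the Galois closure. An inertia group is then transitive, and $h$ is of ramified type. In genus one, the translations in $\Gamma$ form an abelian subgroup of index at most $6$. It contains $\Sigma$, so it is transitive, hence regular and equal to $\Sigma$. Thus $h$ is of elliptic type.

\paragraph{The nonabelian case.}
Here $\Sigma$ is a product of $k$ copies of a simple group, permuted transitively by $A$. Let $Y$ be a primitive quotient of the $\Gamma$-set $\Omega$, of size $d\ge2$. Its \emph{support} is the set of simple factors that act nontrivially on it. Let $k_1$ be the size of the support. The group $A$ permutes the quotients of $\Omega$. A product of conjugates of $Y$ with pairwise disjoint supports is transitive under $\Sigma$, so it is again a quotient of $\Omega$.

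\emph{Step 1: $d$ is large.} By averaging over $A$, any set of fewer than $k/k_1$ factors is disjoint from the support of some conjugate of $Y$. So there are at least $k/k_1^2$ conjugates with disjoint supports. Both $k_1$ and the order of the simple group are bounded in terms of $d$. By Lemma~\ref{lem:prod} so is $k$, and hence so is $s\le|\Sigma|$.

Thus $Y$ falls under case (1), (2) or (3) of (NZ). The simple group is $A_\nu$ with $\nu$ large, and the support of $Y$ is a $\Gamma$-orbit of size $k_1\le2$. The supports of the conjugates therefore partition the $k$ factors. Choose conjugates $Y_1,\dots,Y_\kappa$, one for each support. Lemma~\ref{lem:prod} gives $\kappa\le2$, so $k\le4$. As a $\Sigma$-set, $\prod Y_i=W^k$, where $W$ is $[\nu]$ or $\binom{[\nu]}2$.

\emph{Step 2: $\Omega=\prod Y_i$.} Suppose that $A$ has another minimal normal subgroup $\Sigma'$. It is transitive. If $\Sigma'\le\Gamma$, it acts transitively on $Y$ and centralises $\Sigma$, which is impossible in cases (1) to (3). Otherwise it centralises $\Gamma$. Then $\Gamma$ is regular and $h$ is Galois over $\Kb$, which is impossible as $\nu$ is large. So $\Sigma$ is the socle of $A$.

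We have $k<6$, and a point stabiliser of $\Sigma$ does not project onto the simple factors. By the O'Nan--Scott theorem \cite{LPS88}, $A$ is almost simple or of product type. That is, $\Omega=(W')^k$ as a $\Sigma$-set, where a group $M\in\{A_\nu,S_\nu\}$ acts primitively on $W'$. Let $w\in W'$. The group $M_w\cap A_\nu$ fixes an element of $W$, so $M_w$ has an orbit of size at most $4$ on $[\nu]$. Being maximal, $M_w$ is the full stabiliser of this orbit. Then $M_w\cap A_\nu$ is maximal in $A_\nu$, and $W'=W$.

\emph{Step 3.} If $\kappa=1$, or if $Y$ falls under case (1), then $h$ is of alternating type. It remains to exclude $\kappa=2$ in cases (2) and (3). Let $\pi_1,\pi_2$ be the permutation characters of $Y_1,Y_2$. By \eqref{eq:RH},
\[
\chi(Y_1^2)+\chi(Y_2^2)-2\chi(Y_1\times Y_2)=\sum_i\langle\pi_1-\pi_2,\pi_1-\pi_2\rangle_{\langle\sigma_i\rangle}\ge0 .
\]
As $\chi(Y_1\times Y_2)=2$, we may assume $\chi(Y_1^2)\ge2$. The group $\Gamma$ has three orbits on $Y_1^2$, each with $\chi\le2$. So each has $\chi\ge-2$, that is, genus at most $2$. The largest orbit maps onto $\binom{[\nu]}4$ in case (2) and onto $\binom{[\nu]}2^2$ in case (3). These are primitive $\Gamma$-sets of genus at most $2$ that do not appear in (NZ), a contradiction. \qed

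\medskip
We are free to enlarge $s_0$, and do so below without comment.

\section{Right factors of alternating type}\label{sec:alt}

In this section $f\in\F_q(x)$ has a right factor $h\in\F_q(x)$ of alternating type and of degree $s\ge s_0$. We work over an extension $K$ of $\F_{q^4}$ of bounded degree, with $|K|\ge n^{10}$.

\begin{prop}\label{prop:alt}
Given $f$ and $s$, one can list $O(r)$ pencils in time $\Os(n^{5/3})$ so that $\Lambda_h$ is in the list with probability at least a positive absolute constant.
\end{prop}

\subsection{Counting Frobenius orbits}

The normaliser of $\Gamma$ in $\operatorname{Sym}(\Omega)$ lies in $S_\nu\wr S_k$, whose quotient by $A_\nu^k$ has exponent dividing $4$. So the arithmetic monodromy group of $h$ over any finite field $L\supset K$ equals $\Gamma$. For every $\Gamma$-set $Z$, the curve $X_Z$ is then defined over $L$, with geometrically irreducible components.

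Let $\pi$ be a $\Gamma$-equivariant permutation of $Z$ that preserves each orbit. It acts on $X_Z$. As $h$ has fewer than $2s$ branch points, the genera of the components add up to at most $s|Z|$. Weil's bound for the twist of $X_Z$ by $\pi$ gives
\begin{equation}\label{eq:weil}
\#\{\xi\in X_Z(\overline L):\ \mathrm{Frob}_L(\xi)=\pi(\xi)\}=|\Gamma\backslash Z|\cdot|L|+O\big(s\,|Z|\sqrt{|L|}\big).
\end{equation}
The estimate still holds if we omit the points above the branch points of $h$, and we always omit them.

\begin{lem}\label{lem:pair}
There is an absolute constant $c_0$ such that a uniform $a\in K$ has the following properties with probability at least $1/c_0$. It lies outside the set $\mathcal E$ of Theorem~\ref{thm:eigen}, the polynomial $F_a$ has at most $c_0r$ roots in $K$, and for one of these roots $b$ the point $(a,b)$ lies on a generating component.
\end{lem}

\begin{proof}
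The function $h$ is acyclic, because $A_\nu^k$ is perfect and transitive. Choose an orbit $Z\subset\Omega^2$ that is a connected graph. For $k=1$ any off-diagonal orbit will do. For $k=2$, take the pairs that differ in both coordinates.

Let $\phi(a)$ be the number of $b\in K$ with $(a,b)$ on this component. By \eqref{eq:weil} for $Z$ and for $\Omega^3$, with $\pi$ the identity, $\phi$ has mean $1+O(1/n)$ and $\phi^2$ has bounded mean. By Cauchy--Schwarz, $\phi(a)\ge1$ with probability at least a positive constant.

For $u\in\PP^1(K)$, let $e_u$ be the number of $K$-points of $h^{-1}(u)$. The $K$-points of a fibre of $f$ lie in at most $r$ such fibres of $h$. By Cauchy--Schwarz and \eqref{eq:weil} for $\Omega^2$, which has at most four orbits,
\[
\sum_{a\in K\text{ regular}}\#\{b\in K:F_a(b)=0\}\ \le\ r\sum_ue_u^2\ \le\ 5r|K| .
\]
We conclude by Markov's inequality and $|\mathcal E|=O(n^4)$.
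\end{proof}

\begin{lem}\label{lem:cycle}
Let $j$ be a prime with $2j\le\sqrt s-4$, and let $L$ be the extension of $K$ of degree $j$. With probability at least $1/(3j)$, a uniform $a\in L$ is regular, $K(f(a))=L$, and $F_a$ has an irreducible factor of degree $j$ over $L$.
\end{lem}

\begin{proof}
Attach to each $w\in\Omega$ one or two subsets $\Theta\subset\Omega\setminus\{w\}$ as follows. If $\Omega=[\nu]$, take all the other points. If $\Omega=\binom{[\nu]}2$, take the other pairs that contain a given element of $w$. If $\Omega=[\nu]^2$, take the other points in the row, or in the column, of $w$. In each case $|\Theta|\ge\sqrt s-2\ge2j+2$, and the stabiliser of $(w,\Theta)$ induces at least the alternating group on $\Theta$.

Let $Z_0$ be one $\Gamma$-orbit of pairs $(w,\Theta)$. Let $Z_i$ consist of these pairs together with an ordered $i$-tuple of distinct elements of $\Theta$. For $i\le2j$ the set $Z_i$ is transitive and $|Z_i|\le2s^{i+1}$. At an $L$-point of $X_{Z_0}$, the Frobenius map permutes $\Theta$. Let $\psi$ be its number of $j$-cycles on $\Theta$. Apply \eqref{eq:weil} to $Z_j$, with $\pi$ a cyclic shift of the tuple, and to $Z_{2j}$, with $\pi$ a cyclic shift of each half. As $\sqrt{|L|}\ge n^{5j}$, we get
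\[
\sum j\psi=|L|\big(1+O(n^{-4})\big),\qquad\sum j^2\psi(\psi-1)=|L|\big(1+O(n^{-4})\big).
\]
The number of $L$-points with $\psi\ge1$ is at least $\sum\big(\psi-\psi(\psi-1)/2\big)\ge\frac{3}{4j}|L|\big(1-O(n^{-4})\big)$. At most two of them lie above any $a\in\PP^1(L)$. Finally, at most $2n^2+2n\sqrt{|L|}$ points $a$ are not regular or have $f(a)$ in a proper subfield of $L$.
\end{proof}

\subsection{Approximate roots at a point of prime degree}

\begin{lem}\label{lem:root}
Let $j>r$ be a prime. Let $b\in\Kb$ be a regular point such that $L=K(f(b))$ has degree $j$ over $K$ and $K(b)$ has degree $j$ over $L$. Let $G$ be the minimal polynomial of $b$ over $K$, and put
\[
\kappa=\Big\lceil\frac{s+1}{j^2}\Big\rceil,\qquad E=\operatorname{char}(K)\cdot\frac{|L|^j-1}{|L|-1}.
\]
Then $r$ has an inverse $e$ modulo $E$, and $\Lambda_h$ lies in the $K$-span of the $j\kappa$ polynomials
\[
D^ef^i\bmod G^\kappa,\qquad0\le i<j\kappa .
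\]
\end{lem}

\begin{proof}
Suppose that a prime $\ell\le r$ divides $(|L|^j-1)/(|L|-1)$. The order of $|L|$ modulo $\ell$ divides $j$ and is smaller than $j$, so it is $1$. The quotient is then congruent to $j$ modulo $\ell$, a contradiction. So $r$ is prime to $E$.

Let $\mathcal R=K[x]/(G^\kappa)$ and let $\mathcal R_0\subset\mathcal R$ be the subalgebra generated by $f$. These are local Artinian rings, with residue fields $K(b)$ and $L$. The $\kappa$-th power of the minimal polynomial of $f(b)$ vanishes at $f\in\mathcal R$. So $\mathcal R_0$ is spanned by the $f^i$ with $i<j\kappa$.

Choose the basis $P,Q$ of $\Lambda_h$ so that $Q(b)\neq0$. The element $h(b)\in K(b)$ has degree at most $r<j$ over $L$, so $h(b)\in L$. The image of $h$ in $\mathcal R$ is a root of $g_1(X,1)-fg_2(X,1)\in\mathcal R_0[X]$, and $h(b)$ is a simple root of the reduction of this polynomial because $b$ is regular. Hensel's lemma gives a root in $\mathcal R_0$ above $h(b)$, and uniqueness in $\mathcal R$ shows that $h\in\mathcal R_0$.

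By \eqref{eq:forms}, $D$ and $Q^r$ now have the same class in $\mathcal R^\times/\mathcal R_0^\times$. The exponent of this group divides $E$. Indeed, $K(b)^\times/L^\times$ has order $(|L|^j-1)/(|L|-1)$, and $1+G\mathcal R$ is killed by $\operatorname{char}K\ge\kappa$. So $Q\in D^e\mathcal R_0$, and also $P=hQ\in D^e\mathcal R_0$. Both polynomials have degree at most $s<\deg G^\kappa$, so they equal their remainders.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:alt}}

\begin{algorithm}[H]
\TitleOfAlgo{\texttt{Alternating}$(f,s)$}
\KwOut{A list of $O(r)$ candidate pencils.}
$m\gets\lceil n^{1/3}\rceil$ and $U\gets K[x]_{\le s}$\;
\If{$s\ge64m^2$}{
Choose a prime $j\in(m,2m]$ and construct $L$ with $[L:K]=j$\;
Draw up to $3j$ points $a'\in L$, until one satisfies the conditions of Lemma~\ref{lem:cycle}\;
$G\gets$ the norm from $L[x]$ to $K[x]$ of an irreducible factor of degree $j$ of $F_{a'}$\;
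$U\gets$ the span of the polynomials of Lemma~\ref{lem:root}, truncated modulo $x^{s+1}$\;
}
Draw $a\in K$ and compute the roots of $F_a$ in $K$\;
\lIf{there are more than $c_0r$ roots}{\Return the empty list}
\Return the pencils given by Proposition~\ref{prop:eigen} for $U$ and the roots $b\ne a$\;
\end{algorithm}

\medskip
If $s\ge64m^2$, then $r<j$ and $2j\le\sqrt s-4$, so Lemmas~\ref{lem:cycle} and~\ref{lem:root} apply. The truncation fixes $\Lambda_h$. Thus, with probability at least a positive constant, line 7 is reached with $\Lambda_h\subset U$. By Lemma~\ref{lem:pair} and Theorem~\ref{thm:eigen}, the list then contains $\Lambda_h$ with probability at least a positive constant.

We turn to the cost. The roots of $F_a$ in $K$ and the expansions of $N$ and $D$ at these roots cost $\Os(n)$. If $s<64m^2$, we use Proposition~\ref{prop:eigen}(i), for a total of $\Os(rs^2)=\Os(ns)\subset\Os(n^{5/3})$.

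Now let $s\ge64m^2$. One trial in line 4 needs $x^{|L|}$ and $x^{|L|^j}$ modulo $F_{a'}$, and two gcds. As in \cite{KaSh97}, we describe the $|K|$-power map of $L[x]/(F_{a'})$ by its values at $x$ and at a generator of $L$, and we iterate it by doubling. Each of the $O(\log j)$ steps takes $O(n)$ modular compositions of degree $j$ over $K$ and one of degree $n$ over $L$. So a trial costs $\Os(nj)$, and line 4 costs $\Os(nj^2)$.

Line 5 is one equal-degree factorisation over $L$ \cite{GS92,KU11} and a product of $j$ conjugates, which cost $\Os(nj^2)$. Line 6 takes $O(\log E)=O(j^2\log q)$ multiplications modulo $G^\kappa$ to compute $D^e$, and then $j\kappa=O(s/j)$ more. It costs $\Os(nj^2+s^2/j)$. Finally, Proposition~\ref{prop:eigen}(ii) is used $O(r)$ times with $k=O(s/j)$. This costs
\[
\Os\big(rs^2/j+r(s/j)^{5/2}\big)\subset\Os\big(n^2/j+(n/j)^{5/2}\big).
\]
As $j$ is of the order of $n^{1/3}$, every term is $\Os(n^{5/3})$. \qed

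\section{Right factors of elliptic type}\label{sec:ell}

We keep the field $K$ of Section~\ref{sec:alt}, and we now suppose that the right factor $h\in\F_q(x)$ is of elliptic type. A block may then contain only one rational point, so we use the group law instead.

\begin{prop}\label{prop:ell}
Given $f$ and $s$, one can list $O(r)$ pencils in time $\Os(n^{3/2})$ so that $\Lambda_h$ is in the list with probability at least $1/2$.
\end{prop}

Let $C$ be the Galois closure of $h$ over $\Kb$, and let $\theta$ be a nonzero regular differential on $C$. The map $x:C\to\PP^1$ is the quotient by a point stabiliser of $\Gamma$. This stabiliser contains no nontrivial translation. So it is cyclic of order $k\in\{2,3,4,6\}$ and acts faithfully on the line spanned by $\theta$. Hence $w=dx/\theta$ generates $\Kb(C)$ over $\Kb(x)$, and
\[
w^k=R(x),\qquad\deg R\le2k .
\]
The polynomial $R$ is determined by $h$ up to a scalar, and it does not vanish at regular points. Fix a regular $a\in K$ and scale $\theta$ so that $R(a)=1$. Then $R\in K[x]$, and $C$ is an elliptic curve over $K$ with origin $(a,1)$. We view $\Sigma$ as a subgroup of $C[\ell]$. The function $x$ maps it bijectively onto $B(a)$.

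\begin{lem}\label{lem:R}
Let $b\in B(a)\setminus\{a\}$. The point of $\Sigma$ above $b$ is $\tilde b=(b,y_b'(0))$. The polynomials $R_1$ of degree at most $2k$ with
\begin{equation}\label{eq:R}
R_1(y_b)\equiv(y_b')^k\,R_1(a+z)\pmod{z^{145}}
\end{equation}
are the scalar multiples of $R$.
\end{lem}

\begin{proof}
Let $t$ be the translation by the point of $\Sigma$ above $b$. Near the origin we have $x\circ t=y_b$. As $t^*\theta=\theta$, we get $w\circ t=y_b'\,w$. This gives the first claim and shows that $R$ satisfies \eqref{eq:R} exactly.

Let $R_1$ be another solution and put $u=R_1/R$. As a function on $C$, it has degree at most $2k^2\le72$. The function $u\circ t-u$ has degree at most $144$ and vanishes to order $145$ at the origin, so it is zero. If $u$ were not constant, the order $\ell>85$ of $t$ would divide its degree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ell}]
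Draw $a$ and factor $F_a/(x-a)$ over $K$. Draw $4r$ irreducible factors, with probabilities proportional to their degrees, and keep those of degree less than $s$. Each draw divides $H_a$ with probability $(s-1)/(n-1)\ge1/(2r)$. The kept factors have total degree $O(n)$, so we get the expansions of $f$ to bounded order at all their roots in $\Ot(n)$ operations.

Consider a kept factor of degree $d$, with root $b$, and one of the four values of $k$. We solve \eqref{eq:R} with $O(1)$ operations in $K(b)$. If the factor divides $H_a$ and $k$ is correct, this yields $C$ and $\tilde b$. Putting $C$ in Weierstrass form is a problem of bounded size. We then compute $H_a$ in time $\Os(s)$ as follows.

If $s=\ell^2$, then $\Sigma=C[\ell]$. The $\ell$-th division polynomial is obtained by $O(\log\ell)$ operations on elements of degree $O(s)$ of $K(x,w)$. Its norm to $K(x)$ is proportional to $H_a/(x-a)^s$.

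If $s=\ell$, then $\Sigma=\langle\tilde b\rangle$. By Lemma~\ref{lem:R}, $\Sigma$ is stable under the Frobenius map of $K$, which acts on it as an element of order $d$ of $\F_\ell^\times$. So $H_a/(x-a)$ is the product of the minimal polynomials of the $x(i\tilde b)$, where $i$ runs over representatives of $\F_\ell^\times$ modulo its subgroup of order $d$. Each of these $(\ell-1)/d$ polynomials costs $\Os(d)$. Kernel polynomials of isogenies are assembled in the same way in \cite{EPSV23}.

Lemma~\ref{lem:block} turns all the candidates for $H_a$ into pencils in $\Ot(n)$ operations.
\end{proof}

\section{The main algorithm. Proofs of Theorems~\ref{thm:finite} and~\ref{thm:closed}}\label{sec:main}

Fix a prime $\lambda>\max(s_0,5)$. Put $K_1=\F_{q^\lambda}$ and $K=\F_{q^{4\lambda}}$. Both fields have more than $n^{10}$ elements.

\medskip
\begin{algorithm}[H]
\TitleOfAlgo{\texttt{Candidates}$(f,s)$}
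\KwIn{$f\in\F_q(x)$ of degree $n$, and a divisor $s$ of $n$ with $1<s<n$.}
\KwOut{A list of $O(n/s)$ pencils.}
\eIf{$s<s_0$}{
Draw $a\in K_1$ and factor $F_a/(x-a)$ over $K_1$\;
\Return the pencils of Proposition~\ref{prop:small} for the irreducible factors of degree less than $s$\;
}{
\Return the union of the lists of Propositions~\ref{prop:ram}, \ref{prop:alt} and~\ref{prop:ell}, computed over $K$\;
}
\end{algorithm}

\begin{prop}\label{prop:cand}
Algorithm \texttt{Candidates} runs in time $\Os(n^{5/3})$. Let $h\in\F_q(x)$ be a right factor of degree $s$. Suppose that $h$ is indecomposable over $\F_q$, or that $s\ge s_0$ and $h$ is of one of the three types. Then $\Lambda_h$ is in the list with probability at least a positive absolute constant.
\end{prop}

\begin{proof}
The cost follows from the propositions used. Let $s<s_0$. The arithmetic monodromy group of $h$ over $K_1$ has index dividing $\lambda$ in the group over $\F_q$. As $\lambda>s$, the two groups are equal, and $h$ is indecomposable over $K_1$. So Proposition~\ref{prop:small} applies.

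Let $s\ge s_0$. By Theorem~\ref{thm:types}, $h$ is of one of the three types under either hypothesis. It has at most two points of ramification index $s$, so any such point is defined over $\F_{q^2}\subset K$. One of the three propositions applies.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:finite}.}
For each of the $n^{o(1)}$ divisors $s$, run \texttt{Candidates} $O(\log n)$ times. Keep the pencils whose reduced echelon basis is defined over $\F_q$, and filter them with Lemma~\ref{lem:check}(i). If a pencil survives, compute $g$ by Lemma~\ref{lem:check}(ii). It has coefficients in $\F_q$ by the uniqueness in \eqref{eq:forms}. If a decomposition is found, recurse on $g$ and on $h$. Otherwise return $f$.

Every decomposition returned has been checked exactly. A decomposable function has an indecomposable right factor, so Proposition~\ref{prop:cand} applies to it. There are at most $2\log_2n$ recursive calls. In each of them we keep the fields and the number of repetitions chosen for the initial degree $n$, so that each call fails with probability at most $1/n^2$. The total cost is $\Os(n^{5/3})$. \qed

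\paragraph{Proof of Theorem~\ref{thm:closed}.}
Let $h$ be an indecomposable right factor of degree $s$. Then $\Gamma$ is primitive, so every off-diagonal component of $\Delta_h=0$ is generating. If $h$ is not acyclic, then $K(x)/K(h)$ is itself cyclic. In that case $h$ has a point of ramification index $s$ and is found by Proposition~\ref{prop:ram}.

For the acyclic factors, draw $a$ and compute the roots of $F_a$. Apply Proposition~\ref{prop:eigen}(i) to $O(r\log n)$ random roots $b\neq a$, at a total cost of $\Ot(ns)$. Each $b$ lies in $B(a)$ with probability at least $1/(2r)$. The blocks of distinct indecomposable right factors meet only in $a$, so there are fewer than $n$ such factors. By a union bound, all of them are found with the required probability. Filter the list with Lemma~\ref{lem:check}(i). \qed

\section{Rational coefficients. Proof of Theorem~\ref{thm:Q}}\label{sec:Q}

\subsection{The height of a right factor}

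Let $h$ be a right factor over $\Q$, and let $P,Q$ be a $\Z$-basis of $\Lambda_h\cap\Z[x]$. The coefficients of $\Delta_h$ are the Pl\"ucker coordinates of this lattice, and they are coprime. Modulo every prime, $P$ and $Q$ stay linearly independent, so no nonzero binary form vanishes at $(P,Q)$. It follows that the forms $g_1,g_2$ of \eqref{eq:forms} have integer coefficients.

\begin{lem}\label{lem:height}
The coefficients of $\Delta_h$ have $O(\tau+\min(r,s)\log n)$ bits.
\end{lem}

\begin{proof}
The primitive polynomial $\Delta_h$ divides $\Delta_f$ in $\Z[x,y]$. Mahler's inequality gives $\|\Delta_h\|_\infty\le4^s\|\Delta_f\|_2$, which is the bound in terms of $s$.

For the bound in terms of $r$, note that $PQ'-P'Q$ is a nonzero integer polynomial of degree less than $2s$. By Cauchy's inequality there is a point $x_0$ with $|x_0|=1-1/s$ and $|(PQ'-P'Q)(x_0)|\ge(1-1/s)^{2s}\ge1/16$. For $V\in\C[x]$, let $\mathcal M(V)$ be the geometric mean of $|V|$ on the unit circle with respect to the harmonic measure at $x_0$. It is multiplicative, and $\mathcal M(V)\le\|V\|_1$.

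Let $\deg V\le s$. Write $V=V_1V_2$, where $V_1$ is a finite Blaschke product and $V_2$ is a polynomial of degree at most $s$ with no zero in the open unit disc. Then $\mathcal M(V)=|V_2(x_0)|$. At $x_0$ we have $|V_1|\le1$, $|V_1'|\le s$ and $|V_2'/V_2|\le s^2$. Hence
\[
|V(x_0)|\le\mathcal M(V),\qquad|V'(x_0)|\le2s^2\mathcal M(V).
\]
Let $\tilde P,\tilde Q$ be the basis of $\Lambda_h\otimes\C$ for which $(\tilde P,\tilde P')=(1,0)$ and $(\tilde Q,\tilde Q')=(0,2s^2)$ at $x_0$. Then $\mathcal M(\alpha\tilde P+\beta\tilde Q)\ge\max(|\alpha|,|\beta|)$, and $\tilde P\wedge\tilde Q=\delta\,P\wedge Q$ with $|\delta|\le32s^2$.

Write $N=\tilde g_1(\tilde P,\tilde Q)$ and $D=\tilde g_2(\tilde P,\tilde Q)$. Splitting the $\tilde g_i$ into linear factors gives $\|\tilde g_i\|_1\le H$, where $H=2^{r+\tau}(n+1)$. Moreover $\delta^{r^2}\Res(\tilde g_1,\tilde g_2)=\Res(g_1,g_2)$ is a nonzero integer. The Sylvester identities express $\Res(\tilde g_1,\tilde g_2)X^{2r-1}$ and $\Res(\tilde g_1,\tilde g_2)Y^{2r-1}$ in terms of $\tilde g_1$ and $\tilde g_2$, with cofactors whose coefficients are at most $H^{2r-1}$. So on the unit circle,
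\[
|\delta|^{-r^2}\max(|\tilde P|,|\tilde Q|)^r\le2rH^{2r-1}\max(|N|,|D|)\le2rH^{2r}.
\]
The coefficients of $\tilde P$ and $\tilde Q$ are therefore at most $2H^2|\delta|^r$. Those of $P\wedge Q$ are at most $8H^4|\delta|^{2r-1}$, which has $O(\tau+r\log n)$ bits.
\end{proof}

\subsection{Reduction and lifting}

By Lemma~\ref{lem:height} we know a bound $\eta=O(\tau+\sqrt n\log n)$ on the bit size of the coefficients of $\Delta_h$.

\paragraph{Choice of a prime.}
Draw integers $a_1,a_2\in[1,n^{10}]$. With high probability they are regular and $f(a_1)\neq f(a_2)$. Call a prime $p>n^2$ \emph{good} if, modulo $p$, the function $f$ keeps its degree, its distinct critical values stay distinct, and $a_1,a_2$ stay regular with distinct values. The other primes above $n^2$ divide a nonzero product of resultants and discriminants with $(n\tau)^{O(1)}$ bits. So a random prime of $O(\log(n\tau))$ bits is good with high probability.

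For a good prime, the specialisation theorem for tame covers \cite[XIII]{SGA1} says that reduction of the roots of $F_{a_1}$ identifies the geometric monodromy groups of $f$ and of $f\bmod p$, together with their inertia classes. It therefore identifies their blocks, and it preserves the type of a right factor. By \eqref{eq:forms}, the right factor corresponding to $h$ is $(P\bmod p)/(Q\bmod p)$.

\paragraph{Hensel lifting.}
Fix a power $p^\kappa$ with $c_1\eta$ bits, where $c_1$ is a large constant. A Newton step that lifts a monic divisor $G$ of $F_{a_i}\bmod p$ needs only $F_{a_i}\bmod G^2$. So a remainder tree lifts any family of such divisors, of total degree $\Ot(n)$, to precision $p^\kappa$ in $O((n\eta)^{1+\eps})$ bit operations.

\paragraph{Candidates modulo $p$.}
Suppose that $f$ has a right factor $h$ of degree $s$ that is indecomposable over $\Q$. We build a list of $\Ot(r)$ pencils over $\F_p$ that contains its reduction with high probability.

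If $s\ge s_0$, then $h$ and its reduction are of one of the three types by Theorem~\ref{thm:types}. We repeat \texttt{Candidates} and apply Proposition~\ref{prop:cand}.

If $s<s_0$, the reduction of $h$ may be decomposable, and we proceed differently. Let $G\in\Z[x]$ be an irreducible factor of $H_{a_1}/(x-a_1)$. It divides $\Delta_h(x,a_1)$, so its coefficients have $O(\eta)$ bits. Lift all irreducible factors of $F_{a_1}\bmod p$ of degree less than $s$. For each of them, search by lattice reduction for an integer polynomial of degree less than $s$ and of this size that it divides modulo $p^\kappa$ \cite{LLL82}. The dimension is bounded, so each search takes time quasi-linear in $\eta$ \cite{NSV11}. We obtain $O(n)$ polynomials, among them $G$. The hypothesis of Proposition~\ref{prop:small} holds for $G$ over $\Q$. It concerns only blocks, so it holds for $G\bmod p$ too. We apply that proposition over $\F_p$ to all these polynomials.

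\paragraph{Reconstruction.}
For each pencil in the list, take its members that vanish at $a_1$ and at $a_2$. Discard the pencil unless they have degree $s$ and divide $F_{a_1}$ and $F_{a_2}$ respectively, modulo $p$. Lift them to precision $p^\kappa$. For the reduction of $h$ this gives $H_{a_1}$ and $H_{a_2}$ modulo $p^\kappa$. These span $\Lambda_h$ and are independent modulo $p$. Normalise their $2\times(s+1)$ coefficient matrix so that a submatrix that is invertible modulo $p$ becomes the identity. The entries are then ratios of coefficients of $\Delta_h$, and rational reconstruction recovers them.

We now have $\Ot(r)$ pencils over $\Q$, with entries of $O(\eta)$ bits, that include $\Lambda_h$. Whether such a pencil is that of a right factor of degree $s$ is unchanged by reduction modulo a prime, unless the prime divides a certain nonzero integer of $(n\tau)^{O(1)}$ bits. So we filter the list by Lemma~\ref{lem:check}(i) modulo a second random prime, larger than $n^{10}$.

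We do this for every divisor $s$ with $1<s<n$, and return a surviving pencil if there is one. The total cost is $O\big(n^{5/3+\eps}(\log p)^{2+\eps}+(n\eta)^{1+\eps}\big)$, which proves Theorem~\ref{thm:Q}. \qed

\section{Further comments}\label{sec:comments}

\paragraph{The exponent.}
We do not reach the quasi-linear cost known for polynomials. All cases but the alternating type cost $\Os(n^{3/2})$. The exponent $5/3$ comes from balancing the search for a Frobenius orbit of length $j$, which costs about $nj^2$, against the linear algebra, which costs about $ns/j$.

\paragraph{Constants and randomness.}
The constant $s_0$ comes from (NZ) and we have not made it explicit, so Theorems~\ref{thm:finite} and~\ref{thm:Q} are asymptotic statements. Our algorithms do not certify indecomposability, and we know of no subquadratic Las Vegas algorithm.

\paragraph{Small characteristic.}
The quadratic lower bound on the characteristic is needed essentially only in Lemma~\ref{lem:prec}. When the characteristic is at most $n$, the $r$-th roots may also fail to exist and Section~\ref{sec:types} no longer applies. Whether subquadratic decomposition is possible in small characteristic remains open.

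\begin{thebibliography}{99}\small

\bibitem{AM73} S.~S. Abhyankar and T.~T. Moh. Newton--Puiseux expansion and generalized Tschirnhausen transformation I, II. \emph{J. Reine Angew. Math.} 260 and 261, 1973.

\bibitem{ACHS17} L.~E. Allem, J.~G. Capaverde, M. van Hoeij and J. Szutkoski. Functional decomposition using principal subfields. In \emph{ISSAC 2017}. arXiv:1701.03529.

\bibitem{AGR95} C. Alonso, J. Gutierrez and T. Recio. A rational function decomposition algorithm by near-separated polynomials. \emph{J. Symbolic Comput.} 19, 1995.

\bibitem{AF08} M. Ayad and P. Fleischmann. On the decomposition of rational functions. \emph{J. Symbolic Comput.} 43, 2008.

\bibitem{BLSSW04} A. Bostan, G. Lecerf, B. Salvy, \'E. Schost and B. Wiebelt. Complexity issues in bivariate polynomial factorization. In \emph{ISSAC 2004}.

\bibitem{BK78} R.~P. Brent and H.~T. Kung. Fast algorithms for manipulating formal power series. \emph{J. ACM} 25, 1978.

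\bibitem{CW90} D. Coppersmith and S. Winograd. Matrix multiplication via arithmetic progressions. \emph{J. Symbolic Comput.} 9, 1990.

\bibitem{EPSV23} J.~K. Eriksen, L. Panny, J. Sot\'akov\'a and M. Veroni. Deuring for the people: supersingular elliptic curves with prescribed endomorphism ring in general characteristic. In \emph{LuCaNT 2023}.

\bibitem{Fan26} X. Fan. Rational functions with genus-one Galois closure over finite fields: structure, exceptionality, and arithmetic classification. arXiv:2608.24744, 2026.

\bibitem{Ga90} J. von zur Gathen. Functional decomposition of polynomials: the tame case. \emph{J. Symbolic Comput.} 9, 1990.

\bibitem{GG13} J. von zur Gathen and J. Gerhard. \emph{Modern Computer Algebra}. Third edition, Cambridge University Press, 2013.

\bibitem{GS92} J. von zur Gathen and V. Shoup. Computing Frobenius maps and factoring polynomials. \emph{Comput. Complexity} 2, 1992.

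\bibitem{Gi88} M. Giesbrecht. \emph{Some results on the functional decomposition of polynomials}. Master's thesis, University of Toronto, 1988. arXiv:1004.5433.

\bibitem{SGA1} A. Grothendieck. \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}. Lecture Notes in Math. 224, Springer, 1971.

\bibitem{GMS03} R.~M. Guralnick, P. M\"uller and J. Saxl. The rational function analogue of a question of Schur and exceptionality of permutation representations. \emph{Mem. Amer. Math. Soc.} 162, 2003.

\bibitem{GT90} R.~M. Guralnick and J.~G. Thompson. Finite groups of genus zero. \emph{J. Algebra} 131, 1990.

\bibitem{KS91} E. Kaltofen and B.~D. Saunders. On Wiedemann's method of solving sparse linear systems. In \emph{AAECC-9}, 1991.

\bibitem{KaSh97} E. Kaltofen and V. Shoup. Fast polynomial factorization over high algebraic extensions of finite fields. In \emph{ISSAC 1997}.

\bibitem{KU11} K.~S. Kedlaya and C. Umans. Fast polynomial factorization and modular composition. \emph{SIAM J. Comput.} 40, 2011.

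\bibitem{KG85} W. Keller-Gehrig. Fast algorithms for the characteristic polynomial. \emph{Theoret. Comput. Sci.} 36, 1985.

\bibitem{KiLi24} Y. Kinoshita and B. Li. Power series composition in near-linear time. In \emph{FOCS 2024}.

\bibitem{KoLa89} D. Kozen and S. Landau. Polynomial decomposition algorithms. \emph{J. Symbolic Comput.} 7, 1989.

\bibitem{LLL82} A.~K. Lenstra, H.~W. Lenstra and L. Lov\'asz. Factoring polynomials with rational coefficients. \emph{Math. Ann.} 261, 1982.

\bibitem{Li26} B. Li. Semidirect sums of tensors and the matrix multiplication exponent. arXiv:2611.04175, 2026. The bound over $\C$ is from OpenAI, \emph{An upper bound of 9/4 for the matrix multiplication exponent}, preprint, 2026.

\bibitem{LPS88} M.~W. Liebeck, C.~E. Praeger and J. Saxl. On the O'Nan--Scott theorem for finite primitive permutation groups. \emph{J. Austral. Math. Soc. Ser. A} 44, 1988.

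\bibitem{NZ24} D. Neftin and M.~E. Zieve. Monodromy groups of indecomposable coverings of bounded genus. arXiv:2403.17167, 2024.

\bibitem{NSV11} A. Novocin, D. Stehl\'e and G. Villard. An LLL-reduction algorithm with quasi-linear time complexity. In \emph{STOC 2011}.

\bibitem{Pa18} F. Pakovich. On algebraic curves $A(x)-B(y)=0$ of genus zero. \emph{Math. Z.} 288, 2018. arXiv:1505.01007.

\bibitem{PS26} R. Piene and B. Shapiro. Composition loci, invariant Bezoutians, and finite-orbit correspondences. arXiv:2611.16763, 2026.

\bibitem{SV86} K.-O. St\"ohr and J.~F. Voloch. Weierstrass points and curves over finite fields. \emph{Proc. London Math. Soc.} 52, 1986.

\bibitem{Wi86} D.~H. Wiedemann. Solving sparse linear equations over finite fields. \emph{IEEE Trans. Inform. Theory} 32, 1986.

\bibitem{Zi91} R. Zippel. Rational function decomposition. In \emph{ISSAC 1991}.

\end{thebibliography}

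\end{document}
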